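\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ou}{\overline{u}}
\newcommand{\wu}{\widetilde{u}}
\newcommand{\wou}{\widetilde{\overline{u}}}
\newcommand{\ov}{\overline{v}}
\newcommand{\wv}{\widetilde{v}}
\newcommand{\wov}{\widetilde{\overline{v}}}

\begin{document}
\allowdisplaybreaks

\title[Broken cubes and Jordan algebras]{On the three-dimensional consistency of multi-component discrete Korteweg-de Vries equations}
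\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joshi and Nakazono showed that Hirota's discrete Korteweg-de Vries equation is consistent around a broken cube.
We classify the equations of Hirota's type, with any number of components and arbitrary dependence on the lattice site, that have this property with regular, scale-invariant side equations. No ansatz is made for the side equations.
Up to linear changes of variables, the nonlinearity must be the inversion of a unital Jordan algebra. Every such algebra occurs, and all the broken cubes are found explicitly.
In the non-autonomous case, one broken cube leaves an arbitrary function of two variables in the coefficients, while for a simple algebra a second one forces the known integrable form.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

We study the partial difference equations
\begin{equation}\label{eq:type}
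 u_{l+1,m+1}-u_{l,m}=f_{l,m+1}(u_{l,m+1})-g_{l+1,m}(u_{l+1,m}),\quad u\in V=\bbC^n,\ (l,m)\in\bbZ^2,
\end{equation}
where $f_{l,m}$ and $g_{l,m}$ are dominant rational maps of $V$, homogeneous of degree $-1$.
For $n=1$ and $f(x)=g(x)=1/x$, this is Hirota's discrete Korteweg-de Vries (dKdV) equation \cite{Hirota}.
The homogeneity means that Equation \eqref{eq:type} keeps the scaling symmetry
\begin{equation}\label{eq:scaling}
 u_{l,m}\mapsto c^{(-1)^{l+m}}u_{l,m},\quad c\in\bbC^*,
\end{equation}
of the dKdV equation.
For $n\ge2$ the class contains arbitrary rational functions at every site. We ask which of its members are consistent in three dimensions in the same way as Hirota's equation.

Consistency around a cube is a standard criterion for the integrability of lattice equations \cite{NW,ABS}, but the dKdV equation is absent from the list of \cite{ABS}.
Joshi and Nakazono \cite{JN} introduced a different property, \emph{consistency around a broken cube} (CABC). They established it for the dKdV equation, for its non-autonomous form \cite{CNP} and for the lattice sine-Gordon equation, and derived Lax pairs from it.
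Nakazono extended this to the non-autonomous lattice sine-Gordon equation \cite{N1}. He then combined broken cubes to obtain consistent ordinary cubes and systems on $\bbZ^3$ \cite{N2}.
Other approaches to the consistency of the dKdV equation are given in \cite{Atkinson,KN}.
The papers \cite{JN,N1,N2} verify the CABC property for particular scalar equations.
The questions raised at the end of \cite{JN} concern other equations with this property, multi-component equations, and lattices of higher dimension.

Several multi-component relatives of the dKdV equation are known.
Vector and non-commutative versions of the lattice potential KdV equation appear in \cite{Adler,BSnc}, and the non-commutative dKdV equation and its Lax pair are studied in \cite{Xenitidis}.
The link between Jordan algebras and integrability is due to Svinolupov \cite{Svinolupov}, who found it for multi-field KdV equations with continuous variables.
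Jordan inversion enters differential-difference equations in \cite{SY,ASY}.

Our main result, Theorem \ref{thm:main}, shows that the CABC property itself produces a Jordan algebra.
We require the broken cube to respect the symmetry \eqref{eq:scaling} and to satisfy one regularity condition. Apart from this, its side equations are arbitrary.
We prove that there is then a Jordan product on $V$ for which, after a linear change of variables, $f$ and $g$ are central multiples of the inversion, and we determine all the side equations.
Conversely, every unital Jordan algebra gives such a broken cube (Theorem \ref{thm:CABC}).
This converse is a short consequence of Hua's identity, and the main work lies in the classification.
For $n=1$, the classification shows that the broken cubes of \cite{JN} are the only ones of their kind for the dKdV equation.

\subsection{Equations over Jordan algebras}
Let $J$ be a unital Jordan algebra with underlying space $V$, unit $e$ and centre $Z$.
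The autonomous equations in the classification all reduce to
\begin{equation}\label{eq:aut}
 u_{l+1,m+1}-u_{l,m}=u_{l,m+1}^{-1}-u_{l+1,m}^{-1},\quad u\in J,
\end{equation}
and non-isomorphic algebras give inequivalent equations (Theorem \ref{thm:aut}).
The simple algebras give scalar, vector and matrix equations, together with a $27$-component equation over the exceptional Albert algebra.
Non-semisimple algebras occur too. For example, $\bbC[t]/(t^2)$ gives the dKdV equation coupled to its linearization.

The general equation in the classification is
\begin{equation}\label{eq:gen}
 u_{l+1,m+1}-u_{l,m}=\zeta_{l,m+1}\,u_{l,m+1}^{-1}-\ga_{l+1,m}\,u_{l+1,m}^{-1},
\end{equation}
with central coefficients given by \eqref{eq:coeff} below. It includes
\begin{equation}\label{eq:nonaut}
 u_{l+1,m+1}-u_{l,m}=(q_{m+1}-p_l)\,u_{l,m+1}^{-1}-(q_m-p_{l+1})\,u_{l+1,m}^{-1},\quad p_l,q_m\in Z.
\end{equation}
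When $J$ is simple, Equation \eqref{eq:nonaut} is singled out by having more than one broken cube (Theorem \ref{thm:nonaut}).

\subsection{Notation and Terminology}
As in \cite{JN}, a bar denotes the shift $l\mapsto l+1$ and a tilde the shift $m\mapsto m+1$, so that $u=u_{l,m}$, $\ou=u_{l+1,m}$ and $\wu=u_{l,m+1}$. The same notation applies to coefficients and maps.

We write $DF$ for the Jacobian matrix of a rational map $F$, and $DF(x)^{-1}$ for the inverse of that matrix.
The map is \emph{dominant} if $\det DF\not\equiv0$, and has \emph{degree} $d$ if $F(cx)=c^dF(x)$. In particular, maps of degree $-1$ are odd.
We write $F\sim F'$ if $F'=A\circ F$ for some $A\in GL(V)$.

We use the following standard facts \cite{Jacobson,Springer,FK}.
A Jordan algebra has a commutative product with $x^2(xy)=x(x^2y)$.
Let $R_x$ be multiplication by $x$, and let $P(x)=2R_x^2-R_{x^2}$.
An element $x$ is invertible if and only if $P(x)$ is, and the inversion $j(x)=x^{-1}=P(x)^{-1}x$ is a birational involution of degree $-1$. It satisfies
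\begin{equation}\label{eq:jfacts}
 Dj(x)=-P(x)^{-1},\qquad j(e-x)=e+x+x^2+x^3+\cdots\ \text{ for small }x,
\end{equation}
as well as Hua's identity
\begin{equation}\label{eq:Hua}
 (x^{-1}-y^{-1})^{-1}=x+P(x)(y-x)^{-1}.
\end{equation}
The centre $Z$ consists of the elements $c$ with $c(xy)=(cx)y$ for all $x,y$. Its elements act as scalars.
In particular, $(cx)^{-1}=c^{-1}x^{-1}$ for $c$ in the group $Z^\times$ of invertible central elements. If $J$ is simple, then $Z=\bbC e$.

\subsection{Outline of the paper}
Section \ref{s:3D} defines the CABC property for vector-valued equations.
In Section \ref{s:structure}, we establish it for Equation \eqref{eq:gen}, and deduce a Lax pair and an extension of Equation \eqref{eq:nonaut} to $N$ dimensions.
Section \ref{s:class} contains the classification.
Its consequences for autonomous and non-autonomous equations are given in Section \ref{s:cons}.

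\section{Embedding into three dimensions}\label{s:3D}

Place $u,\ou,\wu,\wou\in V$ at the bottom vertices of a cube and $v,\ov,\wv,\wov\in V$ at the vertices above them.
The bottom face carries Equation \eqref{eq:type}. We add the \emph{side equations}
\begin{equation}\label{eq:side}
 \wv=B(u,v),\qquad \ov=C(u,\ou,v),\qquad \wov=S(u,\ou,\wv),
\end{equation}
where $B$, $C$, $S$ are rational maps, birational in their last argument, which may depend on $(l,m)$.
Here $B$ and $\ol B$ lie on halves of the left and right faces, $C$ and $\wt C$ on the front and back faces, and $S$ on a diagonal slice.
The first definition is that of \cite{JN}, written for vectors.

\begin{definition}[CABC and tetrahedron properties]
The system \eqref{eq:type}, \eqref{eq:side} has the \emph{CABC property} if, at every site,
\begin{equation}\label{eq:CABC}
 \ol B\bigl(\ou,C(u,\ou,v)\bigr)=\wt C\bigl(\wu,\wou,B(u,v)\bigr)=S\bigl(u,\ou,B(u,v)\bigr)
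\end{equation}
holds identically in $u,\ou,\wu,v$, with $\wou$ given by \eqref{eq:type}.
We then call \eqref{eq:side} a \emph{broken cube} over Equation \eqref{eq:type}.
It has the \emph{tetrahedron property} if each of the quadruples $(u,\ou,v,\wov)$ and $(u,\ou,\ov,\wv)$ satisfies an equation that can be solved rationally for each of its four variables.
\end{definition}

\begin{definition}[Admissibility]
A broken cube is \emph{admissible} if it has the following two properties.
\begin{enumerate}
\item[(i)] \emph{Scale invariance.} Equations \eqref{eq:side} are invariant when \eqref{eq:scaling} is applied to both $u$ and $v$.
\item[(ii)] \emph{Regularity.} Write the equation $\ov=C(u,\ou,v)$ as $v=C^*(u,\ou,\ov)$. For generic $u,\ou$, the map $C^*$ is regular at $(u,\ou,0)$, and $C^*(u,\ou,0)$ is a dominant function of $\ou$.
\end{enumerate}
\end{definition}

The broken cubes found in \cite{JN} for the dKdV equation are admissible. The tetrahedron property will not be assumed.

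\begin{remark}\label{rem:sharp}
Neither condition can be omitted.
For an arbitrary autonomous $f=g$, the equations
\[
 \wv=v-u-f(u),\qquad \ov=v+\ou-f(u),\qquad \wov=\wv+u-f(\ou)
\]
form a regular broken cube, which expresses only a conservation law.
For arbitrary $f$ and $g$, and any birational map $h$ of degree $-1$, the equations $\wv=\ov=h(v)$, $\wov=h(\wv)$ form a scale-invariant one.
Hirota's equation also has the scale-invariant broken cube
\[
 \wv=v/u^2,\qquad \ov=(\ou-1/u)^2v,\qquad \wov=(u-1/\ou)^2\,\wv,
\]
which depends on $\ou$ but is not regular.
\end{remark}

A \emph{gauge transformation} is a composition of changes of variables of the two kinds
\begin{equation}\label{eq:gauge}
 v_{l,m}\mapsto G_{l,m}v_{l,m},\qquad\qquad (u_{l,m},v_{l,m})\mapsto(G_{l-m}u_{l,m},\,G_{l-m}v_{l,m}),
\end{equation}
where each $G$ belongs to $GL(V)$. These preserve the class \eqref{eq:type}, the CABC property and admissibility.

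\section{Lattice structure of Equation \eqref{eq:gen}}\label{s:structure}

Let $\al,\eta,\zeta,\ga$ be $Z^\times$-valued functions on $\bbZ^2$ such that
\begin{equation}\label{eq:coeff}
 \wt\al\,\ol\eta=\al\,\eta,\qquad \zeta=\al-\ol\eta,\qquad \ga=\wt\al-\eta.
\end{equation}
These relations imply
\begin{equation}\label{eq:coeff2}
 \ol\eta\,\ga=\eta\,\zeta,\qquad \wt\al\,\zeta=\al\,\ga.
\end{equation}
Consider the system
\begin{subequations}\label{eq:normal}
\begin{align}
 \wou-u&=\wt\zeta\,\wu^{-1}-\ol\ga\,\ou^{-1},\label{eq:A}\\
 \wv&=\eta\,(v-u)^{-1}-\ga\,u^{-1},\label{eq:B}\\
 \ov&=\ou-\zeta\,u^{-1}+\al\,v^{-1},\label{eq:C}\\
 \wov&=u-\ol\ga\,\ou^{-1}+\wt\al\,\wv^{-1}.\label{eq:S}
\end{align}
\end{subequations}
Equation \eqref{eq:nonaut} corresponds to
\begin{equation}\label{eq:standard}
 \al=\la-p_l,\qquad \eta=\la-q_m,\qquad \zeta=\ga=q_m-p_l,
\end{equation}
with a constant $\la\in Z$. For $J=\bbC$, this is the system of \cite[\S4.1]{JN}.
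The second broken cube given in \cite[\S2.1]{N2} is obtained from it by $v\mapsto-\al/v$.

\begin{theorem}\label{thm:CABC}
For every unital Jordan algebra, the system \eqref{eq:normal} is an admissible broken cube with the tetrahedron property.
\end{theorem}

\begin{proof}
By \eqref{eq:A}, the $m$-shift of \eqref{eq:C} is \eqref{eq:S}.
The $l$-shift of \eqref{eq:B} gives the same value of $\wov$ if and only if
\begin{equation}\label{eq:key}
 \ol\eta\,\bigl(\al v^{-1}-\zeta u^{-1}\bigr)^{-1}=u+\wt\al\,\bigl(\eta(v-u)^{-1}-\ga u^{-1}\bigr)^{-1}.
\end{equation}
For $a,b\in Z^\times$, Hua's identity gives
\[
 (ax^{-1}-by^{-1})^{-1}=a^{-1}\bigl(x+bP(x)(ay-bx)^{-1}\bigr).
\]
Using this and $\wt\al=\eta+\ga$, we find that the two sides of \eqref{eq:key} are
\[
 -\ol\eta\,\zeta^{-1}\Bigl(u+P(u)\bigl(\zeta\al^{-1}v-u\bigr)^{-1}\Bigr)
 \quad\text{and}\quad
 -\eta\,\ga^{-1}\Bigl(u+P(u)\bigl(\ga\wt\al^{-1}v-u\bigr)^{-1}\Bigr).
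\]
They agree by \eqref{eq:coeff2}.
Scale invariance is clear, and regularity follows from $C^*=\al(\ov-\ou+\zeta u^{-1})^{-1}$.
The tetrahedron equations are
\[
 \wov+\ol\ga\,\ou^{-1}=\ol\eta\,\bigl(\al v^{-1}-\zeta u^{-1}\bigr)^{-1},\qquad
 u+\wt\al\,\wv^{-1}=\ol\eta\,(\ov-\ou)^{-1}.\qedhere
\]
\end{proof}

A Lax pair is obtained by linearizing the side equations, as in \cite{BS,JN}.
Let $\mathfrak g$ be the Kantor--Koecher--Tits Lie algebra of $J$. It consists of the vector fields $z\mapsto a+Tz+P(z)b$, where $a,b\in J$ and $T$ is the sum of a multiplication and a derivation.
It is invariant under the maps $z\mapsto z+s$ with $s\in J$ and $z\mapsto cz^{-1}$ with $c\in Z^\times$ \cite{Koecher}.
Let $\mathsf T(s)$ and $\mathsf J(c)$ be the matrices of the induced linear maps of $\mathfrak g$, and put
\begin{equation}\label{eq:Lax}
 \mathsf L=\mathsf T(\ou-\zeta u^{-1})\,\mathsf J(\al),\qquad
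 \mathsf M=\mathsf T(-\ga u^{-1})\,\mathsf J(\eta)\,\mathsf T(-u).
\end{equation}
By \eqref{eq:key},
\[
 \ol{\mathsf M}\,\mathsf L=\mathsf T(u-\ol\ga\,\ou^{-1})\,\mathsf J(\wt\al)\,\mathsf M,\qquad\text{while}\qquad
 \wt{\mathsf L}\,\mathsf M=\mathsf T(\wou-\wt\zeta\,\wu^{-1})\,\mathsf J(\wt\al)\,\mathsf M.
\]
The matrix $\mathsf T(s)$ determines $s$, because it sends the vector field $z$ to $z-s$.
Hence the system $\ol\Psi=\mathsf L\Psi$, $\wt\Psi=\mathsf M\Psi$ is compatible if and only if Equation \eqref{eq:gen} holds.
In the case \eqref{eq:standard}, it contains the spectral parameter $\la$.

The case \eqref{eq:standard} also extends to any dimension $N\ge3$.
Let $T_i$ be the shift of the coordinate $\nu_i$ on $\bbZ_{\ge0}^N$. Let $p_i$ be a $Z$-valued function of $\nu_i$, with $p_i-p_k$ invertible for $i\ne k$.
We take fields $u^{(2)},\dots,u^{(N)}$. For every ordered pair of distinct indices $i,k\ge2$, we impose \eqref{eq:normal} and \eqref{eq:standard} with
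\[
 (u,v)=(u^{(i)},u^{(k)}),\qquad (p,q,\la)=(p_1,p_i,p_k),
\]
where the bar is $T_1$ and the tilde is $T_i$.
The following proof uses the potential form of the dKdV equation, which is well known in the scalar case \cite{HJN,KN}.

\begin{theorem}\label{thm:ZN}
Prescribe $u^{(k)}$ on the $k$-th axis for $k=2,\dots,N$, and $u^{(2)}$ on the first axis, as indeterminates. Then the above system has a unique solution on $\bbZ_{\ge0}^N$.
\end{theorem}

\begin{proof}
Uniqueness follows by induction on $\nu_1+\dots+\nu_N$.
Outside the $(1,k)$-plane, $u^{(k)}$ is given by \eqref{eq:B}. In that plane and off the axes, it is given by \eqref{eq:A}. On the axes, it is either prescribed or given by \eqref{eq:C}.

For existence, write $w_i=T_iw$ and consider
\begin{equation}\label{eq:pot}
 w_{ik}-w=(p_i-p_k)(w_i-w_k)^{-1},\quad i\ne k.
\end{equation}
With $u=w_1-w_2$ and $v=w_1-w_3$, the identity \eqref{eq:key} says that the faces adjacent to $w_1$ and to $w_2$ give the same value of $w_{123}$.
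By symmetry, \eqref{eq:pot} is consistent around every cube. It therefore determines $w$ on $\bbZ_{\ge0}^N$ from indeterminate values on the axes.
All the inverses exist because, by induction, $w_i$ depends birationally on an initial value that does not enter $w_k$.

Put $u^{(k)}=w_1-w_k$. For $(u,v)=(u^{(i)},u^{(k)})$, we have
\[
 \wou-u=(T_1-T_i)(w_{1i}-w),\qquad \wv=w_{1i}-w_{ik},\qquad \ov-\ou=w_{1i}-w_{1k}.
\]
Substituting \eqref{eq:pot} gives \eqref{eq:A}--\eqref{eq:C}, and \eqref{eq:S} follows from these.
Finally, once $w$ and $w_1$ are chosen at the origin, each prescribed value of a field $u^{(k)}$ determines the next value of $w$ on the corresponding axis. This correspondence between initial data is birational.
\end{proof}

\section{Classification of Equations \eqref{eq:type}}\label{s:class}

We now show that Section \ref{s:structure} contains all admissible broken cubes.

\begin{theorem}\label{thm:main}
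Suppose that Equation \eqref{eq:type} has an admissible broken cube.
Then there is a unital Jordan product on $V$ such that a gauge transformation brings the whole system to the form \eqref{eq:normal}, with coefficients satisfying \eqref{eq:coeff}.

If Equation \eqref{eq:type} already has the form \eqref{eq:gen}, a gauge transformation of $v$ alone suffices.
If the system is autonomous, the gauge transformation can be taken to depend only on $l-m$.
\end{theorem}

The proof has three parts. We reduce the side equations to a functional equation, recognize its solutions as Jordan inversions, and then match the algebras found at different sites.

\subsection{The side equations}

\begin{lemma}\label{lem:reduce}
After a gauge transformation of $v$, which is constant for an autonomous system, an admissible broken cube has the form
\begin{equation}\label{eq:additive}
 C(u,\ou,v)=\ou-f(u)+\phi(v),\qquad B(u,v)=H(v-u)-g(u).
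\end{equation}
Here $\phi=\phi_{l,m}$ and $H=H_{l,m}$ are birational maps of degree $-1$ satisfying
\begin{equation}\label{eq:FE}
 \ol H\bigl(\phi(v)-f(x)\bigr)=x+\wt\phi\bigl(H(v-x)-g(x)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Write $x=u$ and $y=\ou$.

\emph{Step 1: a differential identity.}
Since $B$ is birational in $v$, the second equality in \eqref{eq:CABC} says that $\wt C\bigl(\wu,\,x-\ol g(y)+\wt f(\wu),\,z\bigr)$ is independent of $\wu$.
Hence, at every site, $C(x,y,v)=L(y-f(x),v)$ for a rational map $L$, and $S(x,y,z)=\wt L(x-\ol g(y),z)$.
The remaining condition is
\begin{equation}\label{eq:BL}
 \ol B\bigl(y,L(y-f(x),v)\bigr)=\wt L\bigl(x-\ol g(y),B(x,v)\bigr).
\end{equation}
Let $\Xi(s,\cdot)$ be the inverse of $L(s,\cdot)$.
By scale invariance, $\Xi$ and $B$ have degree $-1$ jointly in their two arguments.
By regularity, $\Xi$ is regular at $(s,0)$ for generic $s$, and $\Xi(\cdot,0)$ is dominant.

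Let $\partial_1$ and $\partial_2$ denote Jacobian matrices with respect to the first and second arguments, and put
\[
 b(s,w)=(\partial_1L)\bigl(s,\Xi(s,w)\bigr).
\]
Differentiating $\Xi(s,L(s,v))=v$ gives $\partial_1\Xi+(\partial_2\Xi)\,b=0$.
So $b$ has degree $0$, it is generically invertible, and its inverse matrix $a=-(\partial_1\Xi)^{-1}\partial_2\Xi$ is regular at $(s,0)$ for generic $s$.
We differentiate \eqref{eq:BL} with respect to $y$, and then use $w=L(y-f(x),v)$ as an independent variable in place of $v$. This gives
\begin{equation}\label{eq:diff}
 \partial_1\ol B(y,w)+\partial_2\ol B(y,w)\,b\bigl(y-f(x),w\bigr)=-\wt b\bigl(x-\ol g(y),\ol B(y,w)\bigr)\,D\ol g(y).
\end{equation}

\emph{Step 2: the limit $x\to\infty$.}
Replace $x$ by $x/\ep$ in \eqref{eq:diff}. By homogeneity,
\[
 \wt a\bigl(x-\ep\ol g(y),\ep\ol B(y,w)\bigr)\Bigl(\partial_1\ol B(y,w)+\partial_2\ol B(y,w)\,b\bigl(y-\ep f(x),w\bigr)\Bigr)=-D\ol g(y).
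\]
For generic $x,y,w$, both factors are regular at $\ep=0$, and so
\begin{equation}\label{eq:limit}
 \wt a(x,0)\Bigl(\partial_1\ol B(y,w)+\partial_2\ol B(y,w)\,b(y,w)\Bigr)=-D\ol g(y).
\end{equation}
As $D\ol g(y)$ is invertible, $\wt a(x,0)$ is invertible and independent of $x$.
Thus, at every site, $b$ is regular at $(s,0)$ for generic $s$, and $b(s,0)$ is a constant invertible matrix.
Multiplying $v_{l+1,m}$ by $b_{l,m}(s,0)^{-1}$ for all $(l,m)$, we may assume that $b(s,0)=1$ everywhere.

Equation \eqref{eq:limit} now says that $\ol B(y,L(y,v))+\ol g(y)$ is independent of $y$. Calling this map $K(v)$, we obtain
\begin{equation}\label{eq:BK}
 \ol B(y,w)=K\bigl(\Xi(y,w)\bigr)-\ol g(y).
\end{equation}
Since $\Xi(\cdot,0)$ is dominant, it follows that at every site $B$ is regular at $(y,0)$ for generic $y$.

\emph{Step 3: the map $B(\cdot,0)$ is dominant.}
Solve \eqref{eq:BL} for $B(x,v)$, replace $x$ by $x/\ep$ and divide by $\ep$. The result is
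\[
 B(x,\ep v)=\wt\Xi\Bigl(x-\ep\ol g(y),\ \ep\ol B\bigl(y,L(y-\ep f(x),v)\bigr)\Bigr).
\]
At $\ep=0$ we get $B(x,0)=\wt\Xi(x,0)$, which is dominant.

\emph{Step 4: the matrix $b$ is constant.}
By Step 3, the map $(x,y)\mapsto\bigl(x-\ol g(y),\ol B(y,0)\bigr)$ is dominant onto $V\times V$.
Together with Step 2, this shows that every term in \eqref{eq:diff} is regular at generic points of $w=0$.
There the left-hand side is independent of $x$, because $b(s,0)=1$.
Hence $\partial_1\wt b$ vanishes on a dense subset of $V\times V$, so $b(s,w)$ is independent of $s$.
Having degree $0$, it then satisfies $b(s,w)=b(s,\ep w)$, and letting $\ep\to0$ gives $b=1$.

It follows that $L(s,v)=s+\phi(v)$. Equation \eqref{eq:BK} now gives \eqref{eq:additive}, with $\ol H=K\circ\phi^{-1}$.
Both $\phi$ and $H$ are birational of degree $-1$, by the corresponding properties of $C$ and $B$.
Substituting into \eqref{eq:BL} gives \eqref{eq:FE}.
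\end{proof}

From now on, $\psi$ denotes the inverse map of $\phi$, and $K=\ol H\circ\phi$ as above.

\begin{lemma}\label{lem:expand}
Equation \eqref{eq:FE} implies the following.
\begin{enumerate}
\item[(a)] $\wt\psi=H+g$.
\item[(b)] $K\in GL(V)$, and $DH(x)=D\wt\psi(x)\,K$.
\item[(c)] The entries of $D\phi(v)^{-1}$ are quadratic forms in $v$.
\item[(d)] $\wt\phi(g(x))-\ol H(f(x))=x$.
\item[(e)] $H\sim\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $v$ by $\ep v$ in \eqref{eq:FE}, and using homogeneity, we obtain
\[
 \wt\psi\Bigl(x-\ep\ol H\bigl(\phi(v)-\ep f(x)\bigr)\Bigr)=H(x-\ep v)+g(x).
\]
For generic $x$ and $v$, both sides can be expanded at $\ep=0$. The constant term gives (a).
The coefficient of $\ep$ gives $D\wt\psi(x)K(v)=DH(x)v$, and hence (b). The coefficient of $\ep^2$ gives
\[
 D\wt\psi(x)\,D\ol H(\phi(v))\,f(x)=\tfrac12D^2H(x)(v,v)-\tfrac12D^2\wt\psi(x)(Kv,Kv).
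\]
The values of $f$ at generic points span $V$. Therefore $D\ol H(\phi(v))=K\,D\phi(v)^{-1}$ is a quadratic form in $v$, which proves (c).

Replacing $v$ by $v/\ep$ instead, we obtain
\[
 \wt\phi\bigl(g(x)-\ep H(v-\ep x)\bigr)-\ol H\bigl(f(x)-\ep\phi(v)\bigr)=x.
\]
This can also be expanded at $\ep=0$, since $f$ and $g$ are dominant. The constant term gives (d).
The coefficient of $\ep$ gives $D\wt\phi(g(x))H(v)=D\ol H(f(x))\phi(v)$, and fixing a generic $x$ proves (e).
\end{proof}

\subsection{Recognition of Jordan inversion}
Characterizations of Jordan algebras through their inversion are classical \cite{Koecher,Springer}, and the relation $Dj=-P^{-1}$ underlies the constructions of \cite{SS,ASY}.
We prove the two statements of this kind that we need.

\begin{lemma}\label{lem:Jordan}
Let $F$ be a dominant rational map of degree $-1$ such that the entries of $DF(x)^{-1}$ are polynomials. Then $F\sim j$ for a unital Jordan product on $V$.
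\end{lemma}

\begin{proof}
Choose a point $e$ at which $F$ is regular and $DF$ is invertible. After composing with a linear map, we may assume that $DF(e)=-1$.
Then $Q(x)=-DF(x)^{-1}$ is a quadratic form with $Q(e)=1$. Let $Q(x,y)$ be the symmetric bilinear form with $Q(x,x)=Q(x)$.
The vector fields $x\mapsto Q(x)a$, for $a\in V$, commute, because $F$ carries them to constant fields. Thus
\begin{equation}\label{eq:commute}
 Q\bigl(x,Q(x)a\bigr)b=Q\bigl(x,Q(x)b\bigr)a,\qquad x,a,b\in V.
\end{equation}
Define $ab=Q(e,a)b$. This product has unit $e$, and it is commutative by \eqref{eq:commute} at $x=e$.

Now put $a=e$ in \eqref{eq:commute} and replace $x$ by $e+tx$. With the notation $x\diamond y=Q(x,y)e$, the coefficients of $t$, $t^2$ and $t^3$ give
\begin{align*}
 3\,xb&=2\,xb+x\diamond b,\\
 (x\diamond x)b+2Q(x)b&=Q(x)b+2\,x\diamond(xb),\\
 Q(x,x\diamond x)b&=x\diamond Q(x)b.
\end{align*}
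The first equation says that $x\diamond b=xb$. The second then says that $Q(x)=2R_x^2-R_{x^2}$, so that $Q(x,y)=R_xR_y+R_yR_x-R_{xy}$.
Writing $x^3=xx^2$, we see that the third becomes
\begin{equation}\label{eq:cubic}
 R_{x^3}+2R_x^3=2R_xR_{x^2}+R_{x^2}R_x.
\end{equation}
Applying \eqref{eq:cubic} to $x$ gives $xx^3=x^2x^2$. The derivative of this identity is
\[
 R_{x^3}+2R_x^3+R_xR_{x^2}=4R_{x^2}R_x.
\]
Subtracting \eqref{eq:cubic}, we obtain $R_xR_{x^2}=R_{x^2}R_x$, which is the Jordan identity.
Finally, $Q=P$, and Euler's relation gives $F(x)=-DF(x)x=P(x)^{-1}x=j(x)$.
\end{proof}

\begin{lemma}\label{lem:centre}
Let $F\sim j$, and let $F'$ be a rational map of degree $-1$ with $DF'(x)=DF(x)A$ for some $A\in GL(V)$.
Then $A=R_c$ for some $c\in Z^\times$, and $F'=F\circ A^{-1}$. In particular, $F'\sim F$.
\end{lemma}

\begin{proof}
We may assume that $F=j$.
By \eqref{eq:jfacts}, the second and third derivatives of $j$ at $e$ are non-zero multiples of $ab$ and of $\tau(a,b,d)=a(bd)+b(da)+d(ab)$.
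The derivatives of $F'$ are symmetric, so
\[
 a(Ab)=b(Aa),\qquad \tau(a,b,Ad)=\tau(a,d,Ab).
\]
The first relation gives $A=R_c$ with $c=Ae$, and $a(cb)=b(ca)$.
The second, at $d=e$, then gives $2a(cb)+c(ab)=3a(cb)$. So $c$ is central, and it is invertible because $A$ is.
Hence $DF'=D(cj)$, and Euler's relation gives $F'=cj=j\circ A^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We start from the form given by Lemma \ref{lem:reduce}.
By Lemma \ref{lem:expand}(c), (e) and Lemma \ref{lem:Jordan}, at each site we have $H\sim\phi\sim j$ for some Jordan product, which may so far depend on the site.
Lemma \ref{lem:expand}(b), Lemma \ref{lem:centre} and the definition of $K$ give
\begin{equation}\label{eq:propagate}
 \wt\psi=H\circ K,\qquad \ol H=K\circ\psi,
\end{equation}
and $\wt\psi\sim H$.
Therefore $H_{l,m}\sim\psi_{l,m+1}\sim H_{l+1,m+1}$.
So the $\sim$-class of $H_{l,m}$ and $\phi_{l,m}$ depends only on $k=l-m$. Denote it by $[k]$. Then $\psi_{l,m}\in[k+1]$.

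A gauge transformation of the second kind in \eqref{eq:gauge} preserves the form \eqref{eq:additive}. On the diagonal $l-m=k$, it acts by
\begin{equation}\label{eq:action}
 F\mapsto G_{k+1}\circ F\circ G_k^{-1}\ \ (F=f,\phi),\qquad F\mapsto G_{k-1}\circ F\circ G_k^{-1}\ \ (F=g,H).
\end{equation}
Fix a Jordan product with $j\in[0]$, and take $G_0=1$.
Suppose that $G_k$ has been chosen so that $j\in[k]$.
If $k\ge0$, we choose $G_{k+1}$ to make $\phi_{k,0}=j$, and then $j=\psi_{k,0}\in[k+1]$.
If $k\le0$, we choose $G_{k-1}$ to make $\psi_{k-1,0}=j$, and then $j=\phi_{k-1,0}\in[k-1]$.
By induction, we reach a gauge in which $\phi_{k,0}=j$ and $j\in[k]$ for all $k$.
For an autonomous system, all transformations used depend only on $l-m$.

In this gauge, Lemma \ref{lem:centre} shows that every $K_{l,m}$ is multiplication by an element of $Z^\times$.
The set $Z^\times j$ consists of involutions, and it is closed under composition on either side with such multiplications. By \eqref{eq:propagate},
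\[
 \phi_{l,m}\in Z^\times j\iff H_{l+1,m}\in Z^\times j\iff\phi_{l+1,m+1}\in Z^\times j.
\]
Every diagonal contains a site with $m=0$. Hence, at all sites,
\begin{equation}\label{eq:central}
 \phi=\al j,\qquad H=\eta j,\qquad \al,\eta\in Z^\times.
\end{equation}

If $f$ and $g$ belong to $Z^\times j$ from the outset, then \eqref{eq:central} holds without any transformation of $u$.
Indeed, Lemma \ref{lem:expand}(a), (b) give $Dg=D\wt\psi\,(1-K)$, so $1-K$ is invertible.
Lemma \ref{lem:centre} then gives $\wt\psi\in Z^\times j$. So $H=\wt\psi-g$ is a central multiple of $j$, and the coefficient is invertible because $H$ is dominant.

It remains to identify the coefficients.
By \eqref{eq:central}, $K$ is multiplication by $\ol\eta\,\al^{-1}$, so Lemma \ref{lem:expand}(b) gives $\wt\al\,\ol\eta=\al\eta$.
Lemma \ref{lem:expand}(a) gives $g=\ga j$ with $\ga=\wt\al-\eta$, and $\ga$ is invertible because $g$ is dominant.
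Lemma \ref{lem:expand}(d) gives $\ol H(f(x))=\eta\ga^{-1}x$. So $f=\zeta j$ with $\zeta=\ol\eta\,\ga\,\eta^{-1}=\al-\ol\eta$.
These are the relations \eqref{eq:coeff}, and the side equations are \eqref{eq:B}--\eqref{eq:S}.
\qed

\section{Properties of Equations \eqref{eq:aut} and \eqref{eq:nonaut}}\label{s:cons}

In this section, we use the gauge transformations with $G_k=R_{a_k}$, $a_k\in Z^\times$.
By \eqref{eq:action}, on the diagonal $l-m=k$ they act as
\begin{equation}\label{eq:mu}
 (\al,\zeta)\mapsto\mu_k(\al,\zeta),\qquad(\eta,\ga)\mapsto\mu_{k-1}(\eta,\ga),
\end{equation}
where $\mu_k=a_ka_{k+1}$ is an arbitrary sequence in $Z^\times$.

\subsection{Properties of Equation \eqref{eq:aut}}

\begin{theorem}\label{thm:aut}
Let $f$ and $g$ be independent of $(l,m)$.
\begin{enumerate}
\item[(i)] If Equation \eqref{eq:type} has an autonomous admissible broken cube, then $g$ is the inverse map of $f$, and the equation is gauge equivalent to Equation \eqref{eq:aut} over a Jordan algebra that is unique up to isomorphism.
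The broken cube becomes \eqref{eq:normal} with $\al=\la$ and $\eta=\la-e$, for a constant $\la\in Z$.
\item[(ii)] If $f=g$, such a broken cube exists if and only if $f$ is an involution and the entries of $Df(x)^{-1}$ are polynomials.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, we reach \eqref{eq:normal} with coefficients depending only on $l-m$.
Then $\ol\ga=\wt{\ol\al}-\ol\eta=\al-\ol\eta=\zeta$.
Using \eqref{eq:mu}, we make $\zeta=e$, and hence $\ga=e$.
By \eqref{eq:coeff2}, $\al$ is then a constant $\la$, and $\eta=\la-e$.
In the original variables, $f=G_1^{-1}\circ j\circ G_0$ and $g=G_0^{-1}\circ j\circ G_1$. So $f$ and $g$ are mutually inverse, and $Df(x)^{-1}$ is polynomial.

If two algebras give gauge equivalent equations, then $j'\circ G=G'\circ j$ for some $G,G'\in GL(V)$. We recall the standard argument that they are isomorphic.
The map $j$ is regular at $a=G^{-1}e'$, so $a$ is invertible by \eqref{eq:jfacts}. It therefore has an invertible square root $r\in\bbC[a]$.
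Since $j\circ P(r)=P(r)^{-1}\circ j$ and $P(r)e=a$, we may replace $G$ by $GP(r)$ and assume that $Ge=e'$.
The expansion in \eqref{eq:jfacts} now gives $G'=G$ and $G(x^2)=(Gx)^2$. So $G$ is an isomorphism.

This proves (i) and the necessity in (ii).
For sufficiency, Lemma \ref{lem:Jordan} gives $f=A\circ j$ with $A\in GL(V)$, and $f\circ A=j$ because $f$ is an involution.
The gauge transformation with $G_k=1$ for even $k$ and $G_k=A^{-1}$ for odd $k$ therefore gives Equation \eqref{eq:aut}.
Take its broken cube with a scalar $\la\ne0,1$ and transform back. The result is \eqref{eq:additive} with $\phi=\la f$ and $H=(\la-1)f$, which is autonomous.
\end{proof}

\begin{remark}
Part (ii) is an effective test. For example, let $f(x)=g(x)=x/r(x)$, where $r$ is any non-zero rational function of degree $2$.
This map is always an involution, and $Df(x)^{-1}a=r(x)a-(Dr(x)a)\,x$.
If this is polynomial, then so is $r(x)\,x\wedge a$ for every $a$, which for $n\ge2$ forces $r$ to be a polynomial.
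Thus an autonomous admissible broken cube exists precisely when $r$ is a quadratic form.
\end{remark}

\subsection{Properties of Equation \eqref{eq:nonaut}}

\begin{theorem}\label{thm:nonaut}
Suppose that $Z=\bbC e$, and consider Equation \eqref{eq:gen} with coefficients satisfying \eqref{eq:coeff}.
\begin{enumerate}
\item[(i)] If $\zeta/\ga$ is not a function of $l-m$ alone, then \eqref{eq:normal} is its only admissible broken cube, up to gauge transformations of $v$.
\item[(ii)] If $\zeta/\ga$ is a function of $l-m$ alone, then the equation is gauge equivalent to Equation \eqref{eq:nonaut}.
Up to gauge transformations of $v$, the admissible broken cubes of the latter are exactly those given by \eqref{eq:standard}, with $\la$ different from all $p_l$ and $q_m$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, any other admissible broken cube has the form \eqref{eq:normal}, with the same $\zeta,\ga$ and with some $\al',\eta'$.
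It is determined by $\de=\al'-\al$.
Both $\al$ and $\al'$ satisfy $\wt{\ol\al}=\al-\zeta+\ol\ga$ and $\zeta\wt\al=\ga\al$. Hence
\begin{equation}\label{eq:delta}
 \wt{\ol\de}=\de,\qquad \zeta\,\wt\de=\ga\,\de.
\end{equation}
If $\de\not\equiv0$, then $\de$ vanishes nowhere and $\zeta/\ga=\de/\wt\de$ depends only on $l-m$. This proves (i).

In case (ii), we use \eqref{eq:mu} to make $\zeta=\ga$.
Then \eqref{eq:coeff2} gives $\wt\al=\al$ and $\ol\eta=\eta$. So $\al=-p_l$ and $\eta=-q_m$ for some sequences $p_l,q_m$, and $\zeta=\ga=q_m-p_l$.
By \eqref{eq:delta}, $\de$ is now a constant $\la$. Every $\la$ for which the coefficients are non-zero occurs, by Theorem \ref{thm:CABC}.
\end{proof}

\begin{remark}
Case (i) occurs already for scalar equations. Let $\theta$ be any nowhere vanishing function on $\bbZ^2$ with $\wt{\ol\theta}\ne\theta$ at every site.
Then $\al=\ol\theta/\theta$ and $\eta=\theta/\wt\theta$ solve \eqref{eq:coeff}, and
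\[
 \frac{\zeta}{\ga}=\frac{\ol\theta\,\wt\theta}{\theta\,\wt{\ol\theta}}.
\]
So the CABC and tetrahedron properties hold for equations containing an arbitrary function of $l$ and $m$.
For a generic $\theta$, the admissible broken cube cannot be deformed to include a spectral parameter.
\end{remark}

\section{Concluding remarks}

For equations of the form \eqref{eq:type}, the existence of an admissible broken cube forces a Jordan algebra structure and determines the side equations.
The tetrahedron property and a zero-curvature representation then follow without being assumed.
For autonomous equations, this is a discrete counterpart of Svinolupov's correspondence between multi-field KdV equations and Jordan algebras \cite{Svinolupov}.

The classification depends on the form \eqref{eq:type} and on admissibility. In particular, it does not cover the lattice sine-Gordon equation, whose multi-component broken cubes remain to be classified.
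By Remark \ref{rem:sharp}, there are also broken cubes that depend non-trivially on $\ou$ but are not regular. We do not know whether a scale-invariant broken cube with $C$ dominant in $\ou$ can exist when $f$ does not come from a Jordan algebra.
It would also be interesting to find the relation satisfied by $v$ alone, which for $J=\bbC$ is the multi-quadratic equation of \cite{JN}.

\end{document}
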